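# Smoothed Stabilization Time in Local Max-$k$-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** In local search for Max-$k$-Cut, the nodes of an edge-weighted graph change color one at a time to lower the weight of their conflicts. For fixed $k$, random noise on the weights is known to make this process stop after quasi-polynomially many steps. We show that noise gives no such guarantee when $k$ is part of the input. We first construct graphs with uniformly random weights that admit runs of length $n^{\Omega(k)}$, so the smoothed complexity is superpolynomial whenever $k$ is unbounded. We then construct smoothed instances with $O(k^5)$ nodes in which every run from a suitable initial coloring has $2^{\Omega(k)}$ steps, whatever the pivot rule. We also prove a $2^{n^{\Omega(1)}}$ lower bound for better-response dynamics in smoothed network coordination games, even on trees.

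## 1 Introduction

Consider an edge-weighted graph whose nodes each hold one of $k$ colors. A node may take another color if this lowers the total weight of its edges to neighbors of the same color. The FLIP algorithm for Max-$k$-Cut performs such steps until none is left. The same process describes selfish agents choosing frequencies or products. If every edge carries an arbitrary $k\times k$ cost table, it becomes better-response dynamics in a network coordination game.

FLIP can take exponential time, but the known examples rely on carefully scaled weights. Smoothed analysis asks whether long runs survive when the weights are slightly random. For fixed $k$, it gives quasi-polynomial bounds that hold for every initial coloring and every order of steps. Whether comparable bounds hold when $k$ is part of the input has remained open, both for Max-$k$-Cut and for coordination games.

We answer both questions negatively. For Max-$k$-Cut, we show that the exponent in any smoothed upper bound must grow at least linearly in $k$. We then show that choosing the steps well does not help: with polynomially many nodes, all runs from some initial coloring can be exponentially long in $k$. For coordination games, we prove the lower bound for an adversarial order of steps. Our results do not decide whether the smoothed complexity is polynomial for fixed $k$.

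We start from the idea behind the lower bound of Papp and Wattenhofer for minority processes [11]. They stack reusable levels, each of which makes the next one switch more often. They adjust individual nodes through neighbors that never move, and finally leave the scheduler no way around the intended sequence. Their weights shrink geometrically from level to level, so additive noise erases the lower levels. In our constructions, all levels have weights of the same magnitude. What shrinks geometrically is a signed sum of weights, namely the net amount that a level passes to the next one.

## 2 Related Work

Local Max-Cut is PLS-complete [12]. For two colors, the smoothed complexity of FLIP was bounded by $\phi n^{O(\log n)}$ in [7] and by $\phi n^{O(\sqrt{\log n})}$ in [6], where $\phi$ bounds the densities of the weights. On complete graphs it is polynomial [1].

Bibak, Carlson and Chandrasekaran [4] prove a quasi-polynomial bound for Max-$k$-Cut with fixed $k$. Boodaghians, Kulkarni and Mehta [5] do the same for network coordination games, and leave general $k$ unresolved. Neither smoothed model contains the other, since in a game all $k^2$ entries of a table are perturbed independently. The conclusion of [6] discusses both problems, and asks whether local search for constraint satisfaction can have superpolynomial smoothed complexity. We know of no earlier superpolynomial smoothed lower bound for either problem.

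The closest result is due to Michel and Scott [10]. They obtain smoothed runs of length $2^{\Omega(\sqrt n)}$ for Max-Cut when three nodes may move at once, in an adversarial order. We borrow their idea of tuning the gain of a step through random subset sums [9]. Appendix B also adapts their counter, which uses joint moves of non-adjacent nodes. Without noise, larger domains were already known to allow exponential runs on paths [8].

## 3 Models and Notation

**Preliminaries.** The graph has $n$ nodes and edge weights $w_e$. An edge is a *conflict* if its endpoints have the same color. A *step* changes the color of one node, and its *gain* is the resulting decrease in the total weight of conflicts. The step is *improving* if its gain is positive. A *run* is a sequence of improving steps that ends when no such step is available.

The graph is fixed first. The weights are then drawn independently from densities on $[-1,1]$ that are bounded by $\phi$. As in the upper bounds above, we consider the worst initial coloring for the weights drawn.

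**Models.** Following [11], we distinguish two schedulers.

- **Adversarial:** a lower bound must exhibit one long run.
- **Benevolent:** a lower bound must hold for all runs from the initial coloring. It then applies to every pivot rule, including randomized ones.

**Fixed nodes and fields.** Some nodes of our graphs are *fixed*, meaning that they keep their color throughout the sequences we consider. For any other node $v$, the *field* $h_v(x)$ is the total weight of its edges to fixed neighbors of color $x$. A step of $v$ from $x$ to $x'$ has gain $h_v(x)-h_v(x')$ plus a contribution from non-fixed neighbors, which we call the *transfer* of the step. Adding a constant to $h_v$ changes no gain. One *spare* color is reserved for fixed nodes that we do not need.

**Handshakes.** Suppose that $v$ is at color $x$, a neighbor $u$ arrives there, and $v$ departs before $u$ does. The edge contributes $-w_{uv}$ to the arrival of $u$ and $+w_{uv}$ to the departure of $v$. We call this a *handshake*, in which $u$ *gives* and $v$ *receives* $w_{uv}$.

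## 4 Basic Observations

**Routes.** A typical node $v$ moves along three directed paths of colors that share only their endpoints. Two *intake routes* lead from a color $A$ to a color $B$, and one *outlet route* leads back. Every step of a route has a prescribed transfer. Let $-\beta_v$ be the sum of the transfers on the outlet route. We will arrange that

$$\text{the transfers on each intake route sum to a value in }[\beta_v+\delta,\ \beta_v+3\delta]. \tag{1}$$

**Lemma 1.** *If (1) holds, there is a field under which every step of the three routes has gain in $[\delta/(2k),3\delta]$. It satisfies $|h_v|\le T+3\delta$, where $T$ is the sum of the absolute values of the transfers.*

*Proof.* Divide a gain of $\delta/2$ evenly among the steps of the outlet route. Each intake route forms a cycle with the outlet route, with total transfer in $[\delta,3\delta]$. Divide the rest of this total evenly among the steps of that intake route. The required field differences then sum to zero around both cycles. They therefore define a field with $h_v(A)=0$, and this field obeys the stated bound. ∎

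**Levels.** Both constructions have levels $0,\dots,L$ of equal size $N$. The handshakes on the intake routes of level $i$ are exactly those on the outlet routes of level $i-1$. Thus one pass of level $i-1$ through its outlet routes supports two cycles of level $i$. Level $0$ never completes a cycle, so it does not need (1).

Let $S_i$ be the sum of $\beta_v$ over level $i$. On level $L$, all $\beta_v$ are zero. If (1) holds on level $i$, then $2S_i\le S_{i-1}\le 2S_i+6N\delta$. Hence, once (1) holds on all levels below $i$,

$$0\le S_i\le 6N\delta\,(2^{L-i}-1). \tag{2}$$

**Random sums.** Two lemmas supply the precision we need.

**Lemma 2.** *Let $N$ be a sufficiently large multiple of $20$. Let $1\le D\le N^{1/10}$, $\epsilon\in\{\pm1\}$ and $|\tau-(1+\epsilon)D/2|\le D/2$. Take two sets of $N/20$ independent uniform numbers in $[0,1]$. With probability at least $1-2^{-N^{1/5}}$, we can choose $D$ numbers from each set, with sums $\Sigma_1$ and $\Sigma_2$, such that $|\Sigma_1+\epsilon\Sigma_2-\tau|\le N^{-D/2}$.*

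*Proof.* Pick $\mu_1,\mu_2\in[1/4,3/4]$ with $D\mu_1+\epsilon D\mu_2=\tau$. In set $j$, keep the numbers within $1/4$ of $\mu_j$. Except with probability $2e^{-N/160}$, each set keeps at least $N/80$ numbers. Their signed deviations from the centers are independent and uniform in $[-1/4,1/4]$.

Let $m=\lceil\sqrt N\rceil$ and $\zeta=m^{-D}$. One trial uses $D$ pools of $m$ kept numbers from each set. Let $Z$ count the choices of one number per pool whose signed deviations sum to at most $\zeta$ in absolute value. This sum is symmetric and unimodal on $[-D/2,D/2]$, so a choice succeeds with probability $p\ge2\zeta/D$.

Disjoint choices are independent, and at most a $2D/m$ fraction of the pairs overlap. Given that one choice succeeds, any different choice succeeds with probability at most $4\zeta\le2Dp$. By Chebyshev's inequality,

$$\Pr[Z=0]\le \frac1{m^{2D}p}+\frac{4D^2}{m}\le\frac12 .$$

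The kept numbers suffice for at least $N^{1/4}$ independent trials. ∎

**Lemma 3** (Lueker [9]). *There is a constant $\gamma\in(0,1)$ with the following property. Let $b\in\{0,1\}$, let $s$ be sufficiently large, and draw $s$ independent uniform numbers in $[b,b+1]$. With probability at least $1-2^{-\gamma s}$, every real within $s/20$ of $(2b+1)s/4$ is within $2^{-\gamma s}$ of a subset sum.*

Corollary 3.3 of [9], in the form used in [10, Section 3], gives this approximation by $\pm1$-combinations for all targets in $[-s/5,s/5]$. Lemma 3 follows because the sum of all $s$ numbers is within $s/10$ of its mean, except with exponentially small probability.

## 5 Construction for the Adversarial Case

**Theorem 1.** *Let $k$ be sufficiently large and $n\ge k^{31}$. There is a graph on at most $n$ nodes such that, for independent uniform weights in $[0,1]$, FLIP for Max-$k$-Cut has a run of length $n^{\Omega(k)}$ with probability at least $1-1/n$.*

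An adversarial scheduler can ignore surplus colors, so the theorem gives a superpolynomial bound for every $k=k(n)\to\infty$.

**The graph.** Set
$$N=20\lfloor n^{1/3}/20\rfloor,\qquad d=\lfloor k/200\rfloor,\qquad \delta=N^{-d/2},\qquad L=\lfloor\log_2(1/(6N\delta))\rfloor .$$
Consecutive levels are joined by complete bipartite graphs. Every node of a level also has $N/10$ private leaves for each non-spare color. The leaves serve as fixed nodes, since we never schedule them. There are at most $N^3$ nodes in total.

**Choosing the handshakes.** We proceed from level $L$ upwards and maintain $|\beta_v|\le2$. Suppose that the values $\beta_v$ on level $i\ge1$ are known. There are $2N$ *tasks*, one for each intake route of that level.

By (2), the values $\beta_v$ of the tasks sum to a number in $[0,1]$. Order the tasks so that all partial sums lie in $[-2,2]$. To do so, take a nonpositive value when the current sum is positive, and a positive value otherwise. Once one kind runs out, the sums move monotonically to the total.

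Each task will use $2d$ handshakes. For a node of level $i-1$, let its *balance* be the net amount it gives in the handshakes chosen so far, and its *load* their number. We keep all balances in $[-2,2]$ and all loads at most $40d$.

Before any task, the balances sum to a number in $[-3,3]$. Hence at most $2N/3+1\le0.7N$ nodes have balance above $1$, and at most that many have balance below $-1$. At most $N/10$ nodes have load $40d$. So at least $N/5$ nodes can give once more, and at least $N/5$ can receive once more.

For a task of $v$, choose disjoint sets of $N/20$ possible givers and $N/20$ possible receivers whose edges to $v$ have not been inspected. This is possible because the other task of $v$ inspects only $N/10$ edges. Apply Lemma 2 with $D=d$, $\epsilon=-1$ and $\tau=\beta_v+2\delta$. The chosen handshakes satisfy (1) and preserve the bounds on balances and loads. The final balances are the values $\beta_u$ on level $i-1$.

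**Colors and fields.** Each node lies on at most $44d$ chosen edges. Color these edges properly with $88d$ *handshake colors*. Reserve two further palettes of $44d+2$ *waiting colors*, one for even levels and one for odd levels. Together with the spare color, this uses at most $k$ colors.

For $b\in\{0,1\}$, let $E_{i,b}$ list the handshakes on intake route $b$ of the nodes of level $i$, in any order. Intake route $b$ of such a node visits the colors of its handshakes in this order. Its outlet route visits those in $E_{i+1,0}$ and then those in $E_{i+1,1}$. Each handshake color is followed by a new waiting color, and $A$ and $B$ are two further waiting colors.

Lemma 1 gives fields with $|h_v|\le45d$. On level $0$, use the same assignment for the outlet route alone. For each color $x$ on the routes of $v$, apply Lemma 2 to the corresponding leaves, with $D=90d$, $\epsilon=1$ and $\tau=90d+h_v(x)$. Give the chosen leaves color $x$, and give all unchosen leaves the spare color. The errors are below $\delta/(8k)$, so all prescribed steps remain improving.

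**The sequence.** Initially level $0$ is at $B$, and all other levels are at $A$. We call the following procedure with $i=0$.

```
Run(i):
    if i < L:
        for b = 0, 1:
            perform the handshakes of E(i+1,b) in order
            move every node of level i+1 to B
            Run(i+1)
    move every node of level i to A
```

A handshake takes four steps: the receiver arrives, the giver arrives, the receiver departs, and the giver departs. Meanwhile all other nodes of the levels are at waiting colors, and adjacent levels use different palettes. Each step therefore has exactly its prescribed transfer and is improving.

The procedure makes at least $2^L\ge N^{d/2-1}/12=n^{\Omega(k)}$ steps, and its sequence can be extended to a run. A union bound over fewer than $N^3$ applications of Lemma 2 proves Theorem 1. ∎

## 6 Benevolent Case

In Section 5, a node can often gain by skipping part of its route. We now let the nodes block each other, so that every improving step advances a route.

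**Theorem 2.** *For every sufficiently large $k$, there is a graph with $O(k^5)$ nodes and independent weights, uniform on subintervals of $[0,1]$ with $\phi=O(k)$, such that the following holds with probability $1-2^{-\Omega(k)}$. From some initial coloring, every run of FLIP for Max-$k$-Cut has $2^{\Omega(k)}$ steps.*

**Parameters.** Let $K$ be a large absolute integer constant, chosen in Appendix A. Put
$$g=Ks,\qquad r=2(2g+s+1),\qquad H=20r,\qquad N=4H-1,$$
where $s$ is the largest integer with $60r\le k$. Further, let
$$\eta=\frac1{100r},\qquad \delta=\eta\,2^{-\gamma s},\qquad L=\left\lfloor\log_2\frac{\eta}{6N\delta}\right\rfloor=\Theta(k).$$
*Heavy* edges have weights uniform in $[1/2,1]$, and *light* edges have weights uniform in $[\eta,2\eta]$.

**Rotors.** Each level is a *rotor*, whose nodes $\mathbb Z_N$ circulate through positions $\mathbb Z_{2H}$. Write a position as $bH+j$ with $b\in\{0,1\}$ and $0\le j<H$. On level $i$, this position has color
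$$(i\bmod3,\ j)\quad\text{if } j\ge r,\qquad\qquad ((i-1)\bmod 3,\ r+3j+4rb)\quad\text{if } j<r .$$
We call these *outlet colors* and *intake colors*, respectively. There are $57r<k$ colors in total.

An outlet color occurs at two opposite positions. The colors shared by levels $i-1$ and $i$ are exactly the intake colors of level $i$. A node that moves down through the positions follows three routes as in Section 4, with $A$ at position $r$ and $B$ at position $H-1$.

In state $t\in\mathbb Z$ of a rotor, for each *index* $m$ with $t\le m<t+N$, node $m\bmod N$ occupies position $m\bmod 2H$. Passing to state $t+1$ replaces index $t$ by $t+N$. This takes a single node one position down, and we call it *move $t$*. In state $t$, the moves with numbers below $t$ count as *done*. All rotors start in state $0$.

**Edges.** Let $u$ be on level $i-1$ and $v$ on level $i$. Their *offset* is $2v-4u\bmod N$. If a shared color $x$ has lower position $q=bH+j$, then its upper positions are $P=r+3j+4rb$ and $P+H$. Define
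$$z_x=2q-4P=2bH-4r-16rb-10j .$$
We add four kinds of edges.

1. Heavy *rotor edges* join two nodes of a level unless their difference is $\pm H$, $\pm2H$ or $\pm3H$ modulo $N$.
2. Heavy *guard edges* join the pairs with offset in $z_x+2H+[-8,5]$ for some shared color $x$.
3. Heavy *barrier edges* join the pairs with offset $z_x-4$ or $z_x+2$, where $x$ is the *barrier color* given by $b=j=0$.
4. For each $b$, split $j=2,4,\dots,r-2$ into consecutive groups of sizes $g$, $g$ and $s$. Light edges join the pairs with offset $z_x-4$ in the first and third groups, and those with offset $z_x+2$ in the second group.

Call $z_x+[-4,2]$ the *window* of $x$. Modulo $N$, the windows lie in $[-14r,-4r+2]$ and $2H+[-30r,-20r+2]$. The guard offsets lie in $2H+[-14r,-4r+5]$ and $[-30r,-20r+6]$. These four ranges are disjoint, and consecutive values $z_x$ differ by $10$. Hence the windows are pairwise disjoint and contain no guard offset.

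**Rounds and meetings.** Fix two consecutive levels. Their *round* $\sigma$ consists of the upper moves $\sigma H,\dots,(\sigma+1)H-1$ and the lower moves $2\sigma H,\dots,2(\sigma+1)H-1$.

For a shared color $x$, let $u_\sigma$ be the upper index $P+\sigma H$, and let $v_\sigma$ be the lower index $q+2\sigma H$. In round $\sigma$, two consecutive upper moves make $u_\sigma$ *depart* from $x$ and $u_{\sigma+4}$ *arrive*. Two consecutive lower moves make $v_\sigma$ depart and $v_{\sigma+2}$ arrive. Since $4H\equiv1\pmod N$,

$$\text{the offset of } u_\sigma \text{ and } v_{\sigma'} \text{ is } z_x+\sigma'-\sigma . \tag{3}$$

Thus an edge of offset $z_x-4$ joins some $u_{\sigma+4}$ and $v_\sigma$, and an edge of offset $z_x+2$ joins some $u_\sigma$ and $v_{\sigma+2}$. In either case, one endpoint arrives at $x$ in the round in which the other departs. We call these two moves a *meeting* of the edge. A meeting is *open* if its arrival is done and its departure is not.

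After seeing the weights, we will *select* some of the light edges. In a meeting of a selected edge, we require the arrival to come first, which produces a handshake. In all other meetings, including those of barrier edges, we require the departure to come first. A state $(t_0,\dots,t_L)$ is *legal* if it respects these requirements and $0\le t_0\le3H$. The initial state is legal.

**Fields.** The *planned transfer* of a move counts $-w_e$ for an arrival and $+w_e$ for a departure in a meeting of a selected edge $e$. The *planned gain* is this transfer plus the field difference. A node has at most one light edge associated with each color. Hence the planned transfer of a step of its routes is the same on every pass.

The *list* of a node consists of the colors of its level. Level $0$ is an exception. Each of its nodes makes at most one of the moves $0,\dots,3H-1$, and its list contains only the one or two colors it holds during these moves.

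**Lemma 4.** *We can add $O(k^5)$ nodes such that, with probability $1-2^{-\Omega(k)}$, some selection of light edges and some coloring of the added nodes have these properties:*

1. *No added node ever has an improving step.*
2. *All moves of levels $1,\dots,L$, and moves $0,\dots,3H-1$ of level $0$, have planned gain in $(0,4\delta)$.*
3. *Up to an additive constant, the field of a rotor node lies in $[-0.1,0.1]$ on its list and is at least $0.9$ elsewhere.*

The proof is in Appendix A. We now show that these fields enforce legality.

**Lemma 5.** *(a) In a legal state, two nodes of consecutive levels with the same color $x$ have their offset in the window of $x$. Every conflict between rotor nodes comes from an open meeting of a selected edge.*

*(b) In a legal state, and in any state obtained from one by making or undoing a move, every open meeting is a conflict.*

*Proof.* For both rotors of a pair, the barrier color is the first shared color of each round. A legal state therefore satisfies:

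$(*)$ If one rotor has made any arrival of round $\sigma$, the other has made its barrier departure of round $\sigma$, and hence all its moves of earlier rounds.

For (a), suppose that $u_\sigma$ and $v_{\sigma'}$ are both at $x$. The first arrived in round $\sigma-4$ and the second has not departed, so $\sigma'\ge\sigma-4$ by $(*)$. Similarly, $\sigma\ge\sigma'-2$. By (3), the offset lies in the window of $x$. The only edges with such offsets have $\sigma'-\sigma\in\{-4,2\}$, which means that their meeting is open. By legality, such an edge is selected. Within a level, indices of the same color differ by $H$, $2H$ or $3H$, so no rotor edge is a conflict.

For (b), let the meeting belong to round $\sigma$, and consider the legal state. The arriving rotor has completed round $\sigma-1$. By $(*)$, the departing rotor has made its barrier departure of that round. The departing rotor has not begun round $\sigma+1$, so the arriving rotor has made no arrival of round $\sigma+1$.

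Even after one move is made or undone, the departing rotor has therefore completed round $\sigma-2$, and the arriving rotor has not begun round $\sigma+2$. A node departs at least two rounds after it arrives. Hence both endpoints are at $x$ when the meeting is open. ∎

**Lemma 6.** *In a legal state, the improving steps are exactly those next moves of rotors that lead to legal states.*

*Proof.* The light edges at a node weigh at most $4r\eta<0.1$ in total. By Lemmas 4 and 5(a), a step is not improving if it leaves the list or enters the color of a heavy neighbor.

Consider the node with index $m$ and another color $x$ on its list. Let $p$ be a position of its level with color $x$. Every position is occupied. The indices of the non-neighbors of $m$ in its level differ from $m$ by $jH$ or $jH-1$ in absolute value, with $j\in\{1,2,3\}$. There are three cases.

- If $p\not\equiv m-1,m,m+1\pmod H$, an occupant of $p$ is a heavy neighbor.
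- If $x$ is the color of position $m-1$ or $m+1$, then index $m-1$ or $m+1$, respectively, is a heavy neighbor at $x$. The only exception occurs when that index is outside the current range. In that case, the step makes the next move or undoes the last one.
- Otherwise $p\equiv m+H+e\pmod{2H}$ with $|e|\le1$, and $x$ is an intake color. The lists exclude this case on level $0$. An occupant $m'$ of $p$ has $m-m'\in\{\pm H,\pm3H\}+[-1,1]$, so $2(m-m')\in2H+[-4,3]$ modulo $N$. Let $u$ be a node of the level above with color $x$. By Lemma 5(a), the offset of $u$ and $m$ lies in $z_x+2H+[-8,5]$. Thus they are joined by a guard edge.

It remains to examine steps that make or undo a move. The lists keep $t_0$ in $[0,3H]$. Define
$$\Psi=\sum_{\text{meetings of selected edges } e} w_e\,\big(\mathbf 1[\text{arrival done}]-\mathbf 1[\text{departure done}]\big).$$
The planned transfer of a move is the decrease in $\Psi$. By Lemma 5, the weight of the conflicts between rotor nodes equals $\Psi$ in every legal state. Between legal states, a move therefore has its planned gain, and undoing it has negative gain.

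Suppose instead that the new state violates the order of some meetings. A violated meeting of an unselected edge is open, so it is a conflict by Lemma 5(b), but it contributes nothing to $\Psi$. A violated meeting of a selected edge contributes $-w_e$ to $\Psi$. Every positive term of $\Psi$ is still a conflict. Hence the conflicts weigh at least $\Psi+\eta$, and the gain is at most $4\delta-\eta<0$. ∎

**Proof of Theorem 2.** By Lemma 6, every run stays in legal states and only makes forward moves. Say that a rotor *waits* for an adjacent rotor if its next move must follow a move of that rotor that is not yet done.

Two adjacent rotors never wait for each other, because their moves have a common order that meets all requirements between them. Indeed, in each round they treat the shared colors with even $j$ in the same order, using disjoint pairs of moves. If a selected edge has a meeting at such a color, let the arriving rotor make both of its moves first. Otherwise, let both rotors depart and then both arrive.

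At the end of a run, every level $i\ge1$ is waiting. Level $L$ waits for level $L-1$, which must therefore wait for level $L-2$, and so on. Level $0$ does not wait for level $1$, so it has reached $t_0=3H$.

Put $\rho_i=\lfloor t_i/H\rfloor$. By $(*)$, we have $\rho_i\ge2(\rho_{i-1}-1)$. Since $\rho_0=3$, this gives $\rho_L\ge2^L+2$. The run thus has at least $2^L=2^{\Omega(k)}$ steps. ∎

## Appendix A. Details of the Benevolent Construction

We prove Lemma 4. The proof applies Lemma 3 to $O(k^3)$ predetermined sets of edges. With probability $1-2^{-\Omega(k)}$, its conclusion holds for all these sets and all permitted targets.

**Selecting the edges.** In this part, we measure weights in units of $\eta$, so light weights lie in $[1,2]$. A selected edge of the first or third group gives its weight to its lower endpoint. One of the second group gives its weight to its upper endpoint.

We work upwards and maintain $|\beta_v|\le3s$. Suppose that these values are known on level $i\ge1$. Their average $\bar\beta$ lies in $[0,1]$ by (2). We treat the two intake routes separately, so fix $b$.

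We first find numbers $F_e$ on the edges of the first group that sum to $\beta_v-\bar\beta$ at each lower node $v$, and to zero at each upper node. Since $\gcd(20,N)=1$, we can relabel both levels by $\mathbb Z_N$ so that these edges join $v$ to $v+1,\dots,v+g$. Note that $N\le500g$.

Split the lower level into consecutive arcs $I_1,I_2,\dots$ with lengths between $g/8$ and $g/4$. Any two consecutive arcs have at least $g/2$ common upper neighbors. Let $R_j$ be the sum of $\beta_v-\bar\beta$ over the first $j$ arcs, and put
$$y_j=(\beta-\bar\beta)\mathbf 1_{I_j}+\frac{R_{j-1}}{|I_j|}\mathbf 1_{I_j}-\frac{R_j}{|I_{j+1}|}\mathbf 1_{I_{j+1}} .$$
For the last arc, $R_j=0$ and the final term is omitted. Each $y_j$ has sum zero and entries $O(s)$, and the vectors $y_j$ add up to $\beta-\bar\beta$.

Spread $y_j(v)$ evenly over the edges from $v$ to the common neighbors of $I_j$ and $I_{j+1}$, and sum over $j$. This gives the required numbers, with $|F_e|=O(s/g)=O(1/K)$ and an absolute implied constant. Choose $K\ge2$ so that $|F_e|\le1/2$.

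Now let each edge of the first group carry the amount $1/2+F_e$ downwards, and each edge of the second group carry $1/2+3s/(4g)$ upwards. Every amount lies in $[0,w_e]$. A lower node receives the net amount $\beta_v-\bar\beta-3s/4$, and an upper node gives the net amount $-3s/4$.

We use Beck–Fiala rounding [3] in the following form: if all columns of a matrix $Q$ have $\ell_1$-norm at most $t$, then every vector $\xi$ with entries in $[0,1]$ can be rounded to a $0/1$ vector $\xi'$ with $\|Q(\xi-\xi')\|_\infty\le t$. Here a column has two entries of magnitude at most $2$. We can thus round every amount to $0$ or $w_e$, while changing the total at each node by at most $4$. Select the edges rounded to $w_e$.

To reach $\beta_v+2\delta$, each lower node still needs an amount within $6$ of $3s/4$. By Lemma 3, a subset of its $s$ edges in the third group supplies this amount up to an error of $\delta$. Selecting these edges establishes (1). For this $b$, each upper node gives a net amount in $[-3s/4-4,\,5s/4+4]$. Summing over both values of $b$ yields $|\beta_u|\le3s$, as required.

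**Realizing the fields.** We return to the original units. Lemma 1 provides fields on the lists of levels $1,\dots,L$, with $|h_v|\le4r\eta+3\delta<0.05$. On level $0$, set the field of the initial color to $0$. If the node has a second color, choose its field so that the planned gain is $\delta$. Set $h_v(x)=1$ for every non-spare color outside the list of $v$.

For each rotor node $v$ and each non-spare color $x$, attach a pool of $k$ new neighbors to $v$, with weights uniform in $[0,1/4]$. Place each new neighbor in its own $k$-clique of heavy edges, which we color properly. A step in such a clique creates a conflict of weight at least $1/2$ and removes at most $1/4$. These nodes are therefore fixed under every scheduler. There are $O(k^2)$ rotor nodes, so we have added $O(k^5)$ nodes.

By Lemma 3, some subset of the pool has weight within $2^{-\gamma k}$ of $k/16+h_v(x)$. Give this subset color $x$, and give the rest of the pool the spare color. The error is below $\delta/(8k)$, so all planned gains lie in $(0,4\delta)$.

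Lemma 3 also shows that every pool weighs at least $k/16+k/80-1$. Each of the $k-1$ pools thus contributes at least $k/80-3$ to the spare color, whose field consequently exceeds $k/16+1$. Subtracting $k/16$ from all fields gives property 3. ∎

## Appendix B. Generalization to Network Coordination Games

In a network coordination game, each edge has a $k\times k$ table. Both endpoints pay the entry determined by their strategies. The sum of these entries over all edges is a potential, and the gain of a player's step equals its decrease. Since every entry is perturbed, neighbors can no longer avoid interacting by using different colors.

**Theorem 3.** *There are trees with $n=O(k^{11})$ players such that, for independent identically distributed Gaussian table entries of mean zero, better-response dynamics has a run of length $2^{k^{\Omega(1)}}$ with probability $1-o(1)$ as $k\to\infty$.*

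Scaling does not affect runs. With standard deviation $1/k$, conditioning all entries to lie in $[-1,1]$ changes the probability by $o(1)$. The theorem thus also holds for bounded densities with $\phi=O(k)$. In the proof we use variance $1$, together with the following variant of the multidimensional subset sum result of [2].

**Lemma 7.** *Take $S$ pairs of independent standard Gaussian vectors in $\mathbb R^q$, where $q\le S^{0.1}$, and let $\|\tau\|_\infty\le\sqrt S$. With probability $1-O(S^{-1/30})$, we can choose one vector from each pair so that the sum is within $2^{-S^{0.1}}$ of $\tau$ in every coordinate.*

*Proof.* The half-sums and half-differences of the pairs are independent. Condition on the half-sums. Except with probability $e^{-\Omega(S^{0.2})}$, all coordinates of their total have magnitude at most $S^{0.6}$.

We need a signed sum of the half-differences to lie in a given box. After normalizing this sum to variance $1$, all coordinates in the box are $O(S^{0.1})$. Each sign vector therefore succeeds with the same probability $p\ge e^{-O(S^{0.3})}$.

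Two sign vectors with normalized inner product $\rho$ give coordinates with correlation $\rho$. At a point $(x,y)$, the ratio of the joint density to the product density is
$$(1-\rho^2)^{-1/2}\exp\!\left(\frac{2\rho xy-\rho^2(x^2+y^2)}{2(1-\rho^2)}\right).$$
For $|\rho|\le S^{-1/3}$, the product of these ratios over all coordinates is $1+O(S^{-1/30})$ on the box. The remaining pairs form a fraction of at most $2e^{-S^{1/3}/2}\le p/S$. The number $Z$ of successful sign vectors thus satisfies $\mathbb E Z^2\le(1+O(S^{-1/30}))(\mathbb EZ)^2$, and Chebyshev's inequality applies. ∎

**The tree.** Let $s=\lfloor k/10\rfloor$ and $L=\lfloor s^{1/40}\rfloor$. Take a path $v_0,u_1,v_1,\dots,u_L,v_L$, and attach $k^{10}$ leaves to each of its nodes. We never schedule the leaves. Each of them plays strategy $1$ or $2$. By Lemma 7, the leaves can realize, up to an error of $2^{-k}$, a field bounded by $k^5$ that depends only on the tables of the path.

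Each $u_i$ has a *home* strategy with field $0$. Each $v_i$ has three *rest* strategies $0,1,2$. Choose their fields so that $v_i$ pays $j\,3^{-i}$ at rest strategy $j$ when its path neighbors are at home. If all $u_i$ are at home and each $v_i$ is at rest strategy $j_i$, the potential is then $\sum_i j_i3^{-i}$.

**Exchanges.** For $b\in\{0,1\}$, exchange $(i,b)$ takes $v_{i-1}$ from $2-b$ to $1-b$, and then takes $v_i$ from $0$ to $2$. Each of these two players makes $s$ steps, through intermediate strategies reserved for this exchange. Before each such step, $u_i$ moves to a new strategy, chosen from two reserved candidates. At the end, $u_i$ returns home. All other players $u_j$ stay at home throughout. No player needs more than $8s+1\le k$ strategies, and the exchange lowers the potential by $3^{-i}$.

Consider the total gain of $v_i$, or of $v_{i-1}$, in this exchange. The contributions of its field and of its other path neighbor telescope. Their sum depends only on entries at home strategies, and is $O(\log k)$ with high probability.

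The table shared with $u_i$ contributes one difference of two entries per step. The candidates for the strategies of $u_i$ use distinct columns of this table. They therefore offer $s$ pairs of independent Gaussians of variance $2$, independent of the home entries. By Lemma 7 with $q=1$, we can choose the candidates so that the total gain is $(1/3+o(1))3^{-i}$. We do this for both players, which leaves a total gain of $(1/3+o(1))3^{-i}$ for $u_i$.

Every intermediate strategy occurs in only one exchange. We can hence choose its field so that each player's total gain is spread evenly over its steps. All these gains are at least $3^{-L}/(4k)$, which far exceeds the error in the fields. With high probability, the fields are at most $k^2$ in absolute value. The $O(L)$ applications of Lemma 7 fail with total probability $O(Ls^{-1/30})=o(1)$.

**The sequence.** Start with $v_0$ at $2$, all other $v_i$ at $0$, and all $u_i$ at home. To *empty* $v_i$ for $i<L$, perform exchange $(i+1,0)$, empty $v_{i+1}$, perform exchange $(i+1,1)$, and empty $v_{i+1}$ again. To empty $v_L$, move it directly from $2$ to $0$, which is improving. Emptying $v_0$ takes at least $2^L$ improving steps. This proves Theorem 3. ∎
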